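# Deterministic Erasure Quantization of Every Source in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Martinian and Yedidia showed that duals of low density parity check codes quantize a random binary source with erasures at nearly the minimum rate. Their algorithm succeeds with high probability, and its cost per symbol grows as the rate approaches the limit. We give an explicit deterministic quantizer that never fails and has constant cost per symbol. It describes every source of length $n$ with $k$ unerased symbols in $k+O(n^{0.136})$ bits, and it encodes and decodes in $O(n)$ time on a word RAM. For a random source it therefore attains the optimal second-order rate as well as the rate-distortion function. A variant uses $k+O(\log^4 n)$ bits and $O(n^{1.19})$ time. At least $\log_2 n-1$ extra bits are necessary.

## 1 Introduction

In binary erasure quantization (BEQ), a sequence of zeros, ones and erasures must be compressed so that the zeros and ones are reproduced exactly. Martinian and Yedidia [1] proved that duals of capacity achieving sparse graph codes for the erasure channel approach the minimum rate for this problem. Their quantizer runs in time $O(nd)$, where $d$ is the degree of the graph. The guarantee is probabilistic and concerns a memoryless source. Moreover, $d$ must grow like $\log(1/\varepsilon)$ when the rate is within $\varepsilon$ of the limit [2].

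We compare later work by its *redundancy*, the number of bits used beyond the number $k$ of unerased symbols. For random erasures, duality points to better erasure codes. Graphs with state variables achieve capacity at bounded cost per symbol [3]. Polar codes with large kernels have redundancy $n^{1/2+\varepsilon}$ in time $O(n\log n)$ [4], and pruning lowers the cost of polar coding to $O(n\log\log n)$ [5]. Retrieval data structures solve the same problem by random hashing. They reach logarithmic redundancy by solving a large linear system [6], or redundancy $k/\mathrm{polylog}\,k$ in nearly linear time [7].

Worst-case patterns have been studied mainly through the related problem of memories with stuck cells [8, 9]. The polynomial time encoders of [10, 11] are randomized. The deterministic encoder of Con, Gabrys and Yaakobi [12] takes time $n^{O(1/\varepsilon)}$ for redundancy $\varepsilon n$. The universal sets of [13] are codebooks of redundancy $O(\log^2 n)$, constructed in time exponential in $k$. Recent explicit lists of rank-preserving matrices have exponential size over the binary field [14] or require a large field [15].

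Our main result, Theorem 3, gives redundancy $O(n^{0.136})$ in deterministic linear time for every source. We know of no published linear time quantizer with redundancy $o(\sqrt n)$, even a randomized one for random sources. Section 2 fixes the model. Section 3 develops the quantizer, and Section 4 says what remains open. The proofs are in Appendix A.

## 2 Quantization Model

Vectors and matrices are over $\mathbb F_2$ unless stated otherwise, and $\log$ has base 2. By appending erasures we may assume that $n=2^\lambda$. The notation $\tilde O$ hides powers of $\lambda$. Time is measured on a RAM with words of $O(\lambda)$ bits and includes the construction of the code and of all tables.

Fix $\omega\in(2,3]$ such that $a\times a$ matrices can be multiplied in $O(a^\omega)$ operations, and put
$$\gamma=\frac{\omega-2}{2(\omega-1)}.$$
Reduced echelon forms, and hence ranks, kernels and solutions of linear systems, can then be computed deterministically in $O(a^\omega)$ operations [16]. We may take $\omega=2.3714$ [17], which gives $\gamma<0.1355$. Ordinary Gaussian elimination gives $\gamma=1/4$.

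### 2.1 Worst-Case Erasure Quantization

A source is any $z\in\{0,1,*\}^n$, and $k$ denotes its number of unerased symbols. A *quantizer* maps each source to a description from a prefix-free set. From the description the decoder must produce $y\in\{0,1\}^n$ with $y_i=z_i$ whenever $z_i\ne *$. The quantizer has *redundancy* $\rho$ if every source gets a description of at most $k+\rho$ bits.

Our descriptions consist of a self-delimiting *header* and a *payload* of exactly $k$ bits. The header depends only on the erasure pattern. It names a linear code, and the payload selects a codeword. Headers of this kind also appear in [11, 12].

### 2.2 Vector Instances

An *instance* of length $m=2^d$ and width $w$ has symbols indexed by $g\in\mathbb F_2^d$. Symbol $g$ is a coset $z_g+V_g$ of a subspace $V_g\subseteq\mathbb F_2^w$. A reconstruction chooses $y_g\in z_g+V_g$ for every $g$. The *demand* of a symbol is $w-\dim V_g$, and the demand of the instance is the sum over its symbols. A source is an instance of width 1 and demand $k$. All instances below satisfy $mw\le n$, and those of width 0 are discarded.

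A *reduction* replaces an instance by new instances, which are quantized in order. The cosets of each may depend on the reconstructions of the earlier ones. The reduction may write header and payload bits, and we require three things.

1. The header and the new subspaces depend only on the old subspaces.
2. Given the header, the decoder obtains a reconstruction as a linear function of the payload and the new reconstructions.
3. The old demand equals the number of payload bits plus the sum of the new demands.

A quantizer built from reductions thus has a payload of exactly $k$ bits. Its redundancy is the total length of its headers.

## 3 Codes For Worst-Case Quantization

### 3.1 One Linear Code Is Not Enough

Two standard counting arguments show why a header is needed and how short it could be.

**Theorem 1.** *(a) A linear code that matches every source with $k$ unerased symbols has dimension at least $\log\binom{n}{\lfloor k/2\rfloor}$. (b) Every quantizer has redundancy at least $\log(n+1)-1$.*

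For $k=pn$ with $0<p<1$, the bound in (a) is $(h(p/2)-o(1))n$, where $h$ is the binary entropy function. Since $h(p/2)>p$, no single linear code, sparse or dense, approaches the minimum rate on all sources.

### 3.2 Merging, Trimming, and Splitting

We use three reductions. Each choice in them is made by the method of conditional expectations [18] and is shared by all symbols of the instance. This sharing keeps the header short.

**Merging.** Divide the instance into two halves, each indexed by $\mathbb F_2^{d-1}$. Choose a *shift* $s$ and write it in the header. Concatenate symbol $g$ of the first half with symbol $g+s$ of the second. The length is halved, the width is doubled, and the demands of paired symbols add. Shifts are found with the following lemma.

**Lemma 1.** *Given $F,F':\mathbb F_2^d\to\mathbb R^T$, one can find in $O(T2^d)$ arithmetic operations a shift $s$ for which $\sum_g\langle F(g),F'(g+s)\rangle$ is at most its average over all shifts.*

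Suitable shifts make arbitrary demands concentrate like sums of independent variables. The proof uses an exponential potential that is at most squared, on average, by each merge. Such potentials are used in the analysis of linear hashing [19].

**Lemma 2.** *Given the symbol demands of an instance of length $m$ and width $w$, one can find in time $\tilde O(m)$ shifts for $\log m$ successive merges with the following property. For every $j$, the symbol demands after $j$ merges differ by at most $6\lambda w2^{j/2}$.*

**Trimming.** When all symbols have nearly the same demand, most of the width can be removed. For this we need parity checks that are independent on every $V_g$ at once and have a short description.

**Lemma 3.** *Let $R\ge1$ be an integer. Suppose an instance of length $m$ has width $w\le48\lambda R$ and $\dim V_g\ge4\lambda R$ for all $g$. In time $\tilde O(mw^\omega)$ one can find an $R\times w$ matrix $H$ such that $HV_g=\mathbb F_2^R$ for all $g$. This matrix is described by $O(\lambda^2)$ bits.*

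The matrix is a row of shift matrices. We bound ranks by following the first nonzero coordinates of vectors, a device from the work of Dvir and Shpilka on dimension expanders [20]. Applied to the $V_g$, the lemma gives checks that can be set to zero. Applied to their duals, it gives generators whose coefficients can be written to the payload without waste.

**Lemma 4.** *Let $\kappa\ge4\lambda$ be an integer. Suppose an instance of length $m$ has width at most $6\kappa$ and symbol demands that differ by at most $\kappa$. Then it reduces to one instance of length $m$ and width at most $3\kappa$. The reduction lowers all symbol demands by the same amount, writes $O(\lambda^3)$ header bits, and takes time $\tilde O(m\kappa^\omega)$.*

We call this reduction a *trim with parameter $\kappa$*.

**Splitting.** Cut the $w$ coordinates into $J$ consecutive pieces of width at most $\lceil w/J\rceil$. Piece $i$ of all the symbols forms *layer* $i$. As in multilevel coding [21], the layers are treated in order.

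To define them, put a basis of each $V_g$ in reduced echelon form. The subspace of layer $i$ is spanned by the $i$th pieces of the basis vectors whose first nonzero coordinate lies in that piece. Its coset representative is piece $i$ of $z_g$. Once the layer has been quantized, add to $z_g$ the combination of these basis vectors that makes piece $i$ equal to its reconstruction.

This update changes neither the coset nor the earlier pieces, so the concatenated reconstructions lie in $z_g+V_g$. Each basis vector belongs to one layer, so demand is conserved. Splitting needs no header and takes time $O(mw^\omega)$.

### 3.3 Quantization With Small Redundancy

Alternating merges and trims is a form of nested dissection [22]. After $B$ symbols have been merged, the width has grown by only about $\sqrt B$. The cost of the linear algebra has then grown by about $B^{\omega/2-1}$. Splitting into $J$ layers divides this cost by about $J^{\omega-1}$ and multiplies the number of headers by $J$. The two effects on the cost cancel when $J=B^\gamma$.

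Table 1 combines these steps. Its parameters are $J$ and a power of two $B$ such that $n$ is a power of $B$.

**Table 1.** The algorithm POOL-QUANTIZE, applied to an instance of length $m$ and width $w$.

> 1. If $m=1$:
>    - While the current width $a$ is at least $24\lambda$, trim with parameter $\lceil a/6\rceil$.
>    - Write the pivot positions of the remaining subspace in the header.
>    - Take the member of the coset that vanishes at those positions, and write its other coordinates in the payload. Go to step 5.
> 2. Compute the shifts of Lemma 2.
> 3. For $j=1,\dots,\log B$: merge with the $j$th shift, then trim with parameter $\kappa_j=6\lambda w2^{\lceil j/2\rceil}$.
> 4. Split into $J$ layers and apply POOL-QUANTIZE to each in order.
> 5. Carry the reconstruction back through the reductions, writing their payloads, and return it.

**Theorem 2.** *Fix $0\le\beta\le\gamma$ and $\varepsilon>0$. There is a quantizer with redundancy $O(n^\beta\log^4n)$ whose encoder and decoder are deterministic and run in time $O(n^{\omega/2-\beta(\omega-1)+\varepsilon})$. In particular, redundancy $O(\log^4n)$ is achieved in time $O(n^{1.19})$.*

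### 3.4 Quantization In Linear Time

For $\beta=\gamma$, Theorem 2 gives time $n^{1+\varepsilon}$. To reach linear time we first dispose of most of the source by Arıkan's polar transform [23]. We choose the pairs so that every erasure pattern polarizes.

Let $y,y'$ be the two halves of the reconstruction and $z,z'$ those of the source. For a shift $s$, put
$$u_g=y_g+y'_{g+s},\qquad v_g=y'_{g+s}.$$
The bit $u_g$ is constrained exactly when both $z_g$ and $z'_{g+s}$ are unerased. Once $u$ has been chosen, $v_g$ is constrained exactly when at least one of them is unerased. This reduces the source to two sources of half the length, one for $u$ and one for $v$. Table 2 repeats the reduction to a depth $D$.

**Table 2.** The algorithm LINEAR-QUANTIZE. Each call records its case in two header bits and returns its reconstruction.

> 1. If every symbol is erased, return zero.
> 2. If no symbol is erased, copy the source to the payload and return it.
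> 3. If the depth is $D$, use the quantizer of Theorem 2 with $\beta=\gamma$.
> 4. Otherwise, use Lemma 1 to find a shift with at most the average number of pairs in which both symbols are unerased. Write it in the header. Quantize the source for $u$ and then the source for $v$ recursively.

The following is our main result.

**Theorem 3.** *For every fixed $\varepsilon>0$ there is a quantizer with redundancy $O(n^{\gamma+\varepsilon})$ whose encoder and decoder are deterministic and run in time $O(n)$. In particular, every source with $k$ unerased symbols is quantized with zero distortion to $k+O(n^{0.136})$ bits in linear time.*

For the memoryless source of [1], this gives the first two terms of the optimal description length. Let $Q$ be the standard Gaussian tail function.

**Corollary 1.** *Let symbols be erased independently with probability $e\in(0,1)$, and let the unerased symbols be independent fair bits. Fix $\delta\in(0,1)$. There is a fixed-length code, with deterministic linear time encoding and decoding, that achieves zero distortion with probability at least $1-\delta$ using*
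$$n(1-e)+\sqrt{ne(1-e)}\;Q^{-1}(\delta)+O(n^{0.136})$$
*bits. No fixed-length code with this success probability, whatever its complexity, improves either of the first two terms.*

## 4 Concluding Remarks

An encoder for BEQ sees the erasure pattern before it commits to a code. We used this to replace every probabilistic step by a deterministic choice recorded in a short header. The resulting quantizer selects among linear codes, as Theorem 1(a) requires, and it supplements local operations with Gaussian elimination on small matrices. Its first $O(\log\log n)$ levels use table lookups on packed bits. Without packing, the running time is $O(n\log\log n)$. We have not tried to make the constants practical.

The ideal result would be redundancy $O(\log n)$ together with time $O(n)$, and we have not proved it. Theorem 3 has the optimal time, and Theorem 2 comes within a factor $O(\log^3n)$ of the optimal redundancy. If the exponent of matrix multiplication is 2, then Theorem 3 gives redundancy $O(n^\varepsilon)$ in linear time for every $\varepsilon>0$. We do not know whether this holds unconditionally.

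## A Proofs

Throughout, $n$ is assumed to be larger than a suitable constant. For smaller $n$ the header can list the erasure pattern.

**Proof of Theorem 1.** (a) The code projects onto every set of $k$ coordinates, so its dual has distance greater than $k$. The vectors of weight $\lfloor k/2\rfloor$ therefore lie in distinct cosets of the dual. The number of these cosets equals the size of the code.

(b) We may take $\rho$ to be an integer. Let $N(\ell)$ be the number of descriptions of length at most $\ell$. The $2^k$ sources with a given set of $k$ unerased positions need distinct descriptions, so $N(k+\rho)\ge2^k$ for $0\le k\le n$. Kraft's inequality gives
$$1\ge\sum_{\ell\ge0}N(\ell)2^{-\ell-1}\ge(n+1)2^{-\rho-1}.\qquad\blacksquare$$

**Proof of Lemma 1.** For a prefix $c\in\mathbb F_2^i$, let $F(c)$ be the sum of $F(g)$ over all $g$ beginning with $c$, and define $F'(c)$ likewise. All these sums take $O(T2^d)$ operations. If the first $i$ bits of a uniform shift are fixed to $\sigma$, the conditional expectation of the objective is
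$$2^{i-d}\sum_{c\in\mathbb F_2^i}\langle F(c),F'(c+\sigma)\rangle .$$
It can be evaluated in $O(T2^i)$ operations. Fix the bits in order, each time taking the value with the smaller conditional expectation. $\blacksquare$

**Proof of Lemma 2.** After $j$ merges, let $\xi_g$ be the demand of symbol $g$ minus the mean symbol demand, divided by the original width $w$. These numbers have mean zero and add under merging. Let $M_j(t)$ be the mean of $\exp(t\xi_g)$ over the symbols. With $t$ ranging over the $2\lambda$ values $\pm2^{-i}$, $0\le i<\lambda$, define
$$\Psi_j=2^{-j}\sum_t t^{-2}\ln M_j(t).$$
By Jensen's inequality every term is nonnegative. Initially the $\xi_g$ lie in an interval of length 1. Hoeffding's lemma gives $\ln M_0(t)\le t^2/8$, so $\Psi_0\le\lambda/4$.

For a uniform shift, the expectation of $M_{j+1}(t)$ is the product of the means of $\exp(t\xi_g)$ over the two halves. This product is at most $M_j(t)^2$. Hence
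$$X(s)=\sum_t t^{-2}\,\frac{M_{j+1}(t)}{M_j(t)^2}$$
has average at most $A=\sum_tt^{-2}\le n^2$.

The function $X$ has the form in Lemma 1, with $T=2\lambda$ and positive entries. Since no cancellation occurs, floating point arithmetic with $O(\lambda)$-bit mantissas and exponents finds a shift with $X(s)\le(1+n^{-3})A$. This takes time $\tilde O(m)$. Using $\ln x\le x-1$,
$$\Psi_{j+1}-\Psi_j=2^{-j-1}\sum_tt^{-2}\ln\frac{M_{j+1}(t)}{M_j(t)^2}\le2^{-j-1}\bigl(X(s)-A\bigr)\le\frac1n .$$
Thus $\Psi_j\le\lambda$ for all $j\le\log m$, and so $\ln M_j(t)\le2^jt^2\lambda$ for each $t$.

Finally, $\exp(t\xi_g)\le nM_j(t)$. Taking $t=\pm2^{-\lfloor j/2\rfloor}$ gives
$$|\xi_g|\le\frac{\lambda}{|t|}+2^j|t|\lambda\le3\lambda2^{j/2}.\qquad\blacksquare$$

**Proof of Lemma 3.** Pad vectors with zeros and cut them into $b=\lceil w/R\rceil\le48\lambda$ pieces $x_1,\dots,x_b\in\mathbb F_2^R$. For an integer $s$ with $|s|<R$, let $S_s$ move coordinate $p$ to $p+s$, dropping coordinates that leave $[R]=\{1,\dots,R\}$. We take
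$$Hx=\sum_{i=1}^bT_ix_i,$$
where each $T_i$ is zero or some $S_s$. Such a matrix is described by $O(\lambda^2)$ bits. We choose $T_1,\dots,T_b$ in order.

Let $V_g^i$ consist of the vectors of $V_g$ that vanish after piece $i$. Let $U_g^i$ be the space of their $i$th pieces, and put $u_g^i=\dim U_g^i$. Since $V_g^i/V_g^{i-1}\cong U_g^i$, we have $\sum_iu_g^i=\dim V_g$. The image $I_g^i=HV_g^i$ depends only on $T_1,\dots,T_i$. Put $q_g^i=R-\dim I_g^i$. We must make every $q_g^b$ zero.

*One subspace.* Fix $g$ and $i$, and write $U=U_g^i$ and $I=I_g^{i-1}$. Let $\pi$ be the quotient map onto $\mathbb F_2^R/I$. For $x\in V_g^i$, set
$$\varphi(x_i)=\pi\Bigl(\sum_{j<i}T_jx_j\Bigr).$$
This is a well-defined linear map on $U$, because two choices of $x$ with the same $x_i$ differ by a vector of $V_g^{i-1}$. If we choose $T_i=T$, then $q_g^{i-1}-q_g^i$ equals
$$\Delta_g(T)=\operatorname{rank}(\varphi+\pi T|_U).$$
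Subadditivity of rank gives
$$\Delta_g(T)+\Delta_g(0)\ge\operatorname{rank}(\pi T|_U)=\dim(TU+I)-\dim I.\tag{1}$$

For a subspace $W$, let $L(W)$ be the set of positions that occur as the first nonzero coordinate of a vector of $W$. Then $|L(W)|=\dim W$. If $p\in L(U)$ and $p+s\in[R]$, then $p+s\in L(S_sU)$. For $T=S_s$, the right side of (1) is therefore at least
$$N_g(s)=\bigl|\{p\in L(U):p+s\in[R]\setminus L(I)\}\bigr|.$$
Each pair in $L(U)\times([R]\setminus L(I))$ is counted for exactly one $s$, so
$$\sum_{|s|<R}N_g(s)=u_g^i\,q_g^{i-1}.\tag{2}$$

*All subspaces.* Define positive weights and a potential by
$$\alpha_g^i=\prod_{j>i}\Bigl(1-\frac{u_g^j}{4R}\Bigr),\qquad\Phi_i=\sum_g\alpha_g^i\,q_g^i .$$
At step $i$, choose $s$ to maximize $\sum_g\alpha_g^iN_g(s)$. Then let $T_i$ be whichever of $S_s$ and $0$ gives the larger value of $\sum_g\alpha_g^i\Delta_g(T_i)$. There are fewer than $2R$ shifts, so (1) and (2) give
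$$\sum_g\alpha_g^i\Delta_g(T_i)\ge\frac1{4R}\sum_g\alpha_g^i\,u_g^i\,q_g^{i-1}.$$
This says that $\Phi_i\le\Phi_{i-1}$. Hence
$$\sum_gq_g^b=\Phi_b\le\Phi_0\le\sum_gR\exp\Bigl(-\frac{\dim V_g}{4R}\Bigr)\le n\exp(-\lambda)<1,$$
and every $q_g^b$ is zero.

For each $g$, a step needs a constant number of eliminations on matrices of order $O(w)$ and $O(R^2)$ operations to compute all $N_g(s)$. The weights are rationals with common denominator $(4R)^b$, so they have $O(\lambda^2)$ bits. The total time is $\tilde O(mw^\omega)$. $\blacksquare$

**Proof of Lemma 4.** Put $R=\lfloor\kappa/(4\lambda)\rfloor\ge\kappa/(8\lambda)$. The width is at most $6\kappa\le48\lambda R$, so Lemma 3 applies to subspaces of dimension at least $\kappa$. Let $a$ denote the current width. We use two kinds of step, each of which lowers $a$ by $R$.

While every $V_g$ has dimension at least $\kappa$, find $H$ with $HV_g=\mathbb F_2^R$ for all $g$. Replace the ambient space by $\ker H$, and each coset by its intersection with $\ker H$. The intersection is nonempty and has dimension $\dim V_g-R$. Demands are therefore unchanged, and any new reconstruction is also an old one.

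Next, while every symbol demand is at least $\kappa$, find $H$ with $HV_g^\perp=\mathbb F_2^R$ for all $g$. Let $C$ be its row space, which has dimension $R$. No nonzero combination of the rows is orthogonal to $V_g^\perp$, so $C\cap V_g=0$. Replace the ambient space by $\mathbb F_2^a/C$, and each coset by its image. Dimensions are unchanged, so each symbol demand falls by $R$. A reconstruction in the quotient has exactly one preimage in $z_g+V_g$. The encoder identifies it by writing its component in $C$, relative to a fixed complement. This takes $R$ payload bits per symbol.

In both kinds of step, the encoder and decoder compute bases from $H$ by the same rule. The second kind does not change dimensions. So at the end some symbol has dimension less than $\kappa$, and some symbol has demand less than $\kappa$. Demands still differ by at most $\kappa$, so the former symbol has demand less than $2\kappa$. The width is the sum of its dimension and its demand, which is less than $3\kappa$.

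There are at most $48\lambda$ steps. The header gives the number of each kind and their matrices, in $O(\lambda^3)$ bits. Each step takes time $\tilde O(m\kappa^\omega)$ for both encoder and decoder. $\blacksquare$

**Proof of Theorem 2.** Fix an integer $r\ge1/\varepsilon$. After increasing $n$ by a constant factor, we may assume that $n=B^r$ with $B$ a power of two. Run POOL-QUANTIZE with $J=\lceil B^\beta\rceil$.

We first check that the trims in step 3 are allowed. Trims lower all symbol demands equally, so they do not affect the differences bounded in Lemma 2. After merge $j$ these differences are at most $\kappa_j$. Before that merge the width is at most $3\kappa_{j-1}$, where $\kappa_0=6\lambda w$. After it the width is therefore at most $6\kappa_j$. Also $\kappa_j\ge4\lambda$, so Lemma 4 applies.

Step 3 ends with width at most $3\kappa_{\log B}\le26\lambda w\sqrt B$. Apart from its recursive calls, a call with $m>1$ writes $O(\lambda^4)$ header bits and takes time
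$$\sum_{j\le\log B}\tilde O\bigl(m2^{-j}\kappa_j^\omega\bigr)=\tilde O\bigl(mw^\omega B^{\omega/2-1}\bigr).\tag{3}$$

When $m=1$, the condition on differences holds trivially, and each trim takes the width from $a$ to at most $a/2+3$. There are $O(\lambda)$ trims, and the pivot positions take fewer than $24\lambda$ bits. The last payload has as many bits as the remaining demand. Such a call writes $O(\lambda^4)$ header bits and takes time $\tilde O(w^\omega)$.

At recursion depth $i\le r$ there are at most $J^i=O(B^{\beta i})$ instances. They have length $n/B^i$ and, by induction, width at most $(27\lambda B^{1/2-\beta})^i$. The total number of instances is $O(n^\beta)$, so the redundancy is $O(n^\beta\lambda^4)$. The decoder knows the length and width of each instance from the header read so far. The header is thus self-delimiting and determines the length of the payload.

Put $\theta=\omega/2-\beta(\omega-1)$. Since $\beta\le\gamma$, we have $\theta\ge1$. By (3), the time spent at depth $i<r$ is
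$$\tilde O\bigl(B^{\beta i}\cdot nB^{-i}\cdot B^{(1/2-\beta)\omega i}\cdot B^{\omega/2-1}\bigr)=\tilde O\bigl(nB^{(\theta-1)i}B^{\omega/2-1}\bigr)\le\tilde O\bigl(n^{\theta}B^{1/2}\bigr).$$
At depth $r$ it is $\tilde O(n^{\beta+(1/2-\beta)\omega})=\tilde O(n^\theta)$. As $B^{1/2}\le n^{\varepsilon/2}$, the total is $O(n^{\theta+\varepsilon})$. The same bounds apply to the decoder. $\blacksquare$

**Proof of Theorem 3.** Assume $\varepsilon<1$. Run LINEAR-QUANTIZE with $D=\lfloor\varepsilon\lambda/2\rfloor$. In step 3, use Theorem 2 with $\varepsilon/256$ in place of $\varepsilon$. There are fewer than $2^{D+1}$ calls, so the redundancy is $O(2^Dn^\gamma\lambda^4)=O(n^{\gamma+\varepsilon})$. It remains to bound the time.

*Most calls stop early.* We adapt the two-stage argument of [24]. Let $p$ be the fraction of unerased symbols at a node of the recursion tree, and call the node *mixed* if $0<p<1$. For the analysis, continue the tree below each unmixed node with the same value of $p$.

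Let $p_0,p_1$ be the fractions at the two children. Averaged over shifts, $p_0$ is the product of the fractions in the two halves, which is at most $p^2$. Our choice of shift and conservation of demand give
$$p_0\le p^2,\qquad p_0+p_1=2p,\qquad 1-p_1\le(1-p)^2.\tag{4}$$
Let $f(p)=\sqrt{p(1-p)}$. By concavity and then the Cauchy–Schwarz inequality,
$$f(p_0)+f(p_1)\le f(p^2)+f(2p-p^2)=f(p)\Bigl(\sqrt{p(1+p)}+\sqrt{(1-p)(2-p)}\Bigr)\le\sqrt3\,f(p).$$

Follow a uniformly random path from the root, and put $\mu=\min(p,1-p)\le f(p)$. Since $(\sqrt3/2)^{15}<1/8$, the mean of $\mu$ at depth $15t$ is at most $8^{-t}$. So $\mu\le4^{-t}$ there, except with probability $2^{-t}$.

Consider the next $t$ steps from such a node. By (4), each node has one child whose value is at most $\mu^2$, and the other has value at most $2\mu$. Let $\mu_i$ be the value after $i$ steps. The quantity $2^{t-i}\mu_i$ starts at no more than $2^{-t}$. A step of the first kind replaces it by at most its square, and a step of the second kind does not increase it.

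By Hoeffding's inequality, at least $t/4$ steps are of the first kind, except with probability $\exp(-t/8)$. If also $t\ge4\log\lambda$, then
$$\mu_t\le2^{-t2^{t/4}}<1/n,$$
so the node reached is unmixed. Put $d_0=64\lceil\log\lambda\rceil$ and take $t=\lfloor d/16\rfloor$. We conclude that, for $d_0\le d\le D$,
$$\text{the mixed nodes at depth }d\text{ have total length }O(n2^{-d/128}).\tag{5}$$

*Depths from $d_0$ to $D$.* By Lemma 1, step 4 takes time $O(m)$ at a node of length $m$, apart from its recursive calls. We charge the work at an unmixed node to its parent. By (5), these costs sum to $O(n)$. Step 3 takes time $O(mn^{\varepsilon/256})$ at a node of length $m$. By (5), its total cost is
$$O\bigl(n^{1+\varepsilon/256}\,2^{-D/128}\bigr)=O(n).$$

*Depths below $d_0$.* Store erasure indicators and values in words of $\ell$ bits, where $\ell$ is a power of two with $\lambda/16<\ell\le\lambda/8$. We use a constant number of tables, each indexed by at most two such words and $O(\log\lambda)$ further bits. They are built in time $\tilde O(n^{1/4})$.

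At a node of length $m$, the high-order bits of the shift determine which words are paired. Lemma 1 chooses them from the numbers of unerased symbols in the words, in time $O(m/\ell)$. Now consider each of the remaining $\log\ell$ bits. Its conditional expectations are sums over the pairs of words, and each term depends only on the two words and on the low-order bits fixed so far. They therefore take $O(m/\ell)$ lookups. Applying the shift, forming the two new sources, and undoing the transform also take $O(m/\ell)$ word operations and lookups.

These $d_0$ levels cost $O(d_0\,n\log\ell/\ell)=o(n)$ in total. Packing and unpacking cost $O(n)$. The decoder follows the same tree without searching for shifts, so it too runs in time $O(n)$. $\blacksquare$

**Proof of Corollary 1.** Let $\rho=O(n^{0.136})$ be the redundancy in Theorem 3. Pad each description to $\ell$ bits, and declare failure if it is longer. Failure requires $k>\ell-\rho$. Since $k$ is binomial with mean $n(1-e)$ and variance $ne(1-e)$, the Berry–Esseen theorem gives the stated length.

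Conversely, given an erasure pattern with $k$ unerased positions, $2^\ell$ reconstructions match at most a fraction $2^{\ell-k}$ of the sources. Any code with $\ell$ bits therefore fails with probability at least $\Pr[k\ge\ell+\log n]-1/n$. By the Berry–Esseen theorem, failure probability at most $\delta$ requires
$$\ell\ge n(1-e)+\sqrt{ne(1-e)}\;Q^{-1}(\delta)-O(\log n).\qquad\blacksquare$$
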